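# LOCAL LIMIT THEOREMS AND EXACT LARGE DEVIATIONS FOR POISSON HYPERPLANE TESSELLATIONS

Claude

*Autonomous unpublished manuscript*

We determine the asymptotics of the probability that a stationary Poisson hyperplane process in $\mathbb R^d$ has exactly $n$ intersection points in a large ball. This sharpens the central limit theorem of Heinrich, Schmidt and Schmidt [*Ann. Appl. Probab.* **16** (2006) 919–950] without any additional hypothesis. We obtain local Edgeworth expansions of every order, and a formula whose relative error tends to zero uniformly for deviations up to a fixed fraction of the mean. The proof combines decoupling of the chaos decomposition with the geometry of flats that nearly touch the window. The results extend to a large class of convex windows and to the joint distribution of the numbers of $k$-flats, $0\le k\le d-1$. In the plane we identify all cases in which the local limit theorem fails, and we show that a phase transition prevents the exact formula from extending to all deviations.

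**1. Introduction.** The fluctuations of Poisson hyperplane tessellations in large sampling windows are the subject of a sizeable literature. Paroux [15] proved a central limit theorem (CLT) for the crossings of isotropic Poisson lines. Heinrich, Schmidt and Schmidt [11] treated the vertices in a ball of radius $r$ for every dimension $d$ and every orientation distribution, allowing a restriction on the orientations at a vertex. They also proved a joint CLT for the numbers of $k$-flats. Convex windows are considered in [10], and rates of order $r^{-1/2}$ in various distances follow from [7, 14, 18, 22]. The cumulant bounds of [23] give moderate deviations up to $o(r^{1/(4d-2)})$ standard deviations. Concentration inequalities can be found in [1, 4].

These results do not describe individual probabilities. A Berry–Esseen bound shows only that they are $O(r^{-1/2})$, whereas the standard deviation of the vertex number has order $r^{d-1/2}$. The local limit theorems for geometric functionals in [17] concern short-range interactions.

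In this paper we show that the number $U_d$ of vertices satisfies
$$\mathbb P(U_d=n)=(1+o(1))\,a(u)\,t^{-(d-1/2)}e^{-t\mathcal I(u)},\qquad t=\lambda r,\quad u=n/t^d,$$
uniformly for $|n-\mathbb EU_d|\le c\,\mathbb EU_d$. Here $\lambda$ is the intensity, $\mathcal I$ is analytic, and $a$ is given by a Fredholm determinant. We also expand $\mathbb P(U_d=n)$ around the normal density to every order; see Theorem 3.1. Both statements hold for every nondegenerate orientation distribution if the window is smooth or strictly convex. They hold for every convex window if the orientation distribution is not concentrated on finitely many great subspheres.

In Section 4 we deduce the exact first-order error of normal approximation in total variation, the logarithmic asymptotics of $\mathbb P(U_d=n)$ for every $u>0$, and multivariate versions. Section 5 is devoted to the planar case and to counterexamples.

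Several ingredients are borrowed. Decoupling of characteristic functions by the Cauchy–Schwarz inequality goes back to Weyl and, for $U$-statistics, to Götze [9]. It was developed for subgraph counts in [2, 8, 19, 20], and the Taylor expansion of the nonlinear remainder follows Berkowitz [2]. The change of measure is the usual one of Laplace approximation; see [3]. What we add are the geometric constructions of Section 3.3, which require no regularity of the orientation distribution, and a Fourier estimate with polynomial weights of arbitrary degree, which reaches the large deviation range.

**2. Preliminaries.** Throughout, $d\ge2$ and $W\subset\mathbb R^d$ is compact and convex with interior points. Positive constants $c,C$ may change from line to line and never depend on $t$. We write $\|\cdot\|_q$ for the $L^q$-norm of a random variable and $\varphi_\Sigma$ for the centered normal density with covariance $\Sigma$.

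2.1. *Poisson hyperplane processes.* Let $H(p,v)=\{y:\langle y,v\rangle=p\}$. Consider a stationary Poisson hyperplane process with intensity $\lambda$ and even orientation distribution $\Theta$ on $S^{d-1}$. After scaling by $1/r$, the hyperplanes hitting $rW$ form a Poisson process $\eta$ with intensity measure $t\mu$, where
$$t=\lambda r,\qquad \mu=dp\,\Theta(dv)\quad\text{on}\quad X=\{(p,v):H(p,v)\cap W\ne\varnothing\}.$$

Fix a Borel set $B\subset(S^{d-1})^d$ which is invariant under permutations and sign changes. Let $\Theta_B$ be the restriction of $\Theta^d$ to the linearly independent tuples in $B$. We always assume $\Theta_B\neq0$. This is the variance condition of [11, Theorem 3.1]. We call $B=(S^{d-1})^d$ the *unmarked case*.

For $1\le m\le d$, let $f_m:X^m\to\{0,1\}$ indicate that $m$ hyperplanes have linearly independent normals and a common point in $W$. For $m=d$ we require in addition that the tuple of normals belongs to $B$. Let $U_m$ be the sum of $f_m$ over all $m$-element subsets of $\eta$. Thus $U_m$ counts the $(d-m)$-flats hitting $rW$, and $U_d$ counts the vertices with orientations in $B$.

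2.2. *Chaos decomposition.* Let $\eta$ have intensity measure $t\nu$, where $\nu$ is finite. Denote by $I_n$ its multiple Wiener–Itô integrals, and put $\delta=t^{-1/2}$ and $J_n=\delta^nI_n$. We recall some standard facts from [13, Chapters 12 and 18] and [16]. First,
$$U_m=\sum_{n=0}^m\frac{t^{m-n}}{n!}I_n(f_{m,n}),\qquad f_{m,n}=\frac1{(m-n)!}\int f_m(\,\cdot\,,x)\,\nu^{m-n}(dx).\tag{2.1}$$
We put $f_{m,n}=0$ for $n>m$.

Let $\mathcal P_n$ consist of the sums $\sum_{k\le n}I_k(h_k)$ with bounded real symmetric kernels. Equivalently, it consists of the sums of $U$-statistics of orders at most $n$ with bounded kernels. Adding fixed points to $\eta$ preserves this class, and $\mathcal P_n\mathcal P_{n'}\subset\mathcal P_{n+n'}$. By the product formula, $J_n(h)J_{n'}(h')$ is a finite sum of terms $\delta^lJ_k(h'')$, with integers $l\ge0$, $k\le n+n'$ and bounded kernels independent of $t$. Finally, for bounded real $\ell$,
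$$\mathbb E[e^{\mathrm iI_1(\ell)}I_n(h)]=\exp\Big(t\int(e^{\mathrm i\ell}-1-\mathrm i\ell)\,d\nu\Big)\,t^n\int h\,(e^{\mathrm i\ell}-1)^{\otimes n}\,d\nu^n.\tag{2.2}$$

If $\eta=\eta_0+\dots+\eta_j$ with independent Poisson summands, then
$$\frac{I_n(h)}{n!}=\sum_{n_0+\dots+n_j=n}\frac{I_{n_0,\dots,n_j}(h)}{n_0!\cdots n_j!},\tag{2.3}$$
where $n_a$ variables are integrated against the compensated process $\eta_a$.

LEMMA 2.1. *If $s_a=\mathbb E\eta_a(X)$, then for all even $q\ge 2$,*
$$\|I_{n_0,\dots,n_j}(h)\|_q\le C_n\|h\|_\infty\prod_a(\sqrt{qs_a}+q)^{n_a}.$$

PROOF. The diagram formula expresses the $q$th moment as a sum, with positive coefficients, of integrals of products of $q$ copies of $h$. It therefore suffices to take $h=1$. The integral is then a product of independent Charlier polynomials in the variables $\eta_a(X)$. For a Poisson variable $N$ with mean $s$, these satisfy $c_{n+1}=(N-s-n)c_n-nsc_{n-1}$. Hence $|c_n|\le C_n(|N-s|+\sqrt s+1)^n$. Now use $\|N-s\|_q\le C(\sqrt{qs}+q)$. □

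LEMMA 2.2. *Let $Q\in\mathcal P_n$ and $w=t\int|e^{\mathrm i\ell}-1|^2d\nu$. Then*
$$|\mathbb E[Qe^{\mathrm iI_1(\ell)}]|\le2^{n/2}e^{-w/4}\|Q\|_2.$$

PROOF. By (2.2), orthogonality of the integrals and the Cauchy–Schwarz inequality, the left side is at most $e^{-w/2}\|Q\|_2(\sum_{k\le n}w^k/k!)^{1/2}$. The sum is at most $2^ne^{w/2}$. □

2.3. *Sampling windows.* For linearly independent $v_1,\dots,v_d$ and a given $j$, put $\pi_v(y)=(\langle y,v_a\rangle)_{a\le j}$ and $W_v=\pi_vW\subset\mathbb R^j$. We use two conditions.

**(H)** For each $j=2,\dots,d$ there are a linearly independent tuple $v\in\operatorname{supp}\Theta_B$ and hyperplanes $H(p_1,v_1),\dots,H(p_j,v_j)$ whose intersection misses $W$, although any $j-1$ of them have a common point in $\operatorname{int}W$.

**(S)** For $\Theta_B$-almost every $v$ and each $j=1,\dots,d$, every boundary point of $W_v$ has only one preimage in $W$.

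The requirement in (H) means that $p\notin W_v$, while every axis-parallel line through $p$ meets $\operatorname{int}W_v$. This is an open condition on $v$.

LEMMA 2.3. *Condition* (S) *holds if $W$ is strictly convex or $\Theta$ is absolutely continuous. Condition* (H) *holds in each of the following cases:*

(a) *$W$ is smooth;*

(b) (S) *holds;*

(c) *there are no marks and $\Theta$ is not concentrated on finitely many great subspheres.*

PROOF. The preimage of a boundary point of $W_v$ is the intersection of $W$ with a supporting flat. This gives (S) for strictly convex $W$. By a theorem of Ewald, Larman and Rogers and of Zalgaller [21, Section 2.3], for Haar-almost every $k$-dimensional subspace, all supporting $k$-flats parallel to it touch $W$ in a single point. This gives (S) for absolutely continuous $\Theta$.

Let $\Gamma_a$ be the closed set of points of $\partial W_v$ having an outer normal with $a$th coordinate zero. If a boundary point lies in no $\Gamma_a$, then every exterior point $p$ sufficiently near it is as required in (H). In case (a), take a boundary point with normal $(1,\dots,1)$.

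In case (b), by symmetry of $\Theta_B$, we may take $v$ such that (S) applies to every subtuple. Let $y\in\Gamma_a$. Deleting its $a$th coordinate gives a boundary point of the corresponding image of $W$. Hence $y+he_a\notin W_v$ for $h>0$. Let $y'$ be the boundary point between a fixed interior point and $y+he_a$. Every outer normal $n$ at $y'$ satisfies $\langle n,y+he_a\rangle>\langle n,y'\rangle\ge\langle n,y\rangle$, so $y'\notin\Gamma_a$. Since $y'\to y$ as $h\to0$, each $\Gamma_a$ is nowhere dense in $\partial W_v$. These sets therefore do not cover the boundary.

In case (c), choose a sequence $u_n\in\operatorname{supp}\Theta$, any $d$ members of which are independent. After passing to a subsequence, there is an orthonormal basis $w_1,\dots,w_d$ such that the spaces $F_i=\operatorname{span}(w_1,\dots,w_i)$ satisfy $u_n\notin F_{i-1}$ and $F_{i-1}+\mathbb Ru_n\to F_i$. For fixed $n$, the map $F\mapsto F+\mathbb Ru_n$ is continuous at $F_{i-1}$. By induction, any $i$ members whose indices are chosen successively large enough span a space arbitrarily close to $F_i$.

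We can thus choose $j$ members whose span is close to $F_j$, while any $j-1$ of them span a space close to $F_{j-1}$. Take the hyperplanes with these normals through $y=y_0+Kw_j$, where $y_0\in\operatorname{int}W$ and $K>\operatorname{diam}W$. The flat $y+F_{j-1}^\perp$ contains $y_0$ and the flat $y+F_j^\perp$ misses $W$, so (H) follows. □

In particular, balls satisfy both conditions for all $\Theta$ and $B$.

**3. The number of intersection points.** In order to cover the multivariate case by the same proof, we assume in this section that
$$\mathcal M=\{d\}\text{ and (H) holds},\qquad\text{or}\qquad\mathcal M=\{1,\dots,d\}\text{ and (S) holds}.$$
Vectors are indexed by $m\in\mathcal M$. Conditions on the coordinate with index $1$ are void if $1\notin\mathcal M$.

3.1. *Moments and tilted intensity measures.* With the kernels (2.1), put
$$\bar u(\nu)=(f_{m,0}),\qquad g^\nu=(f_{m,1}),\qquad\Sigma_\nu=\int g^\nu(g^\nu)^\top d\nu,\qquad\Delta=\sum_{m\in\mathcal M}(m-\tfrac12).$$
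Write $\mathbb E_\nu$ and $\mathbb P_\nu$ when the intensity measure is $t\nu$. Then $\mathbb E_\nu U_m=t^m\bar u_m(\nu)$ and
$$Z_m:=\frac{U_m-\mathbb E_\nu U_m}{t^{m-1/2}}=\sum_{n=1}^m\frac{\delta^{n-1}}{n!}J_n(f_{m,n}).\tag{3.1}$$
For $\nu=\mu$ we write $u_0,g,\Sigma$ in place of $\bar u(\nu),g^\nu,\Sigma_\nu$.

For fixed $v$, the section $W\cap H(p,v)$ is locally Lipschitz in the Hausdorff metric as $p$ varies in the interior of its range. Applying Steiner's formula to its images under $y\mapsto(\langle y,v_a\rangle)_{a=2}^m$ gives, locally in $p$,
$$\int|f_m((p,v),x)-f_m((p',v),x)|\,\mu^{m-1}(dx)\le C|p-p'|.\tag{3.2}$$
Thus $g^\nu$ is locally Lipschitz in $p$ whenever $d\nu/d\mu$ is bounded.

Call $\nu_0$ *admissible* if $\log(d\nu_0/d\mu)$ is bounded and $\partial_p\langle\alpha,g^{\nu_0}\rangle$ does not vanish almost everywhere for any $\alpha\ne0$ with $\alpha_1=0$.

LEMMA 3.1. *The measure $\mu$ is admissible. For every admissible $\nu_0$ there are $\varepsilon_0,c>0$ such that*
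$$\int|e^{\mathrm i\langle\alpha,g^\nu\rangle}-1|^2d\nu\ge c\min(1,|\alpha|^2)\tag{3.3}$$
*whenever $\nu=e^\psi\nu_0$, $\|\psi\|_\infty\le\varepsilon_0$ and $|\alpha_1|\le\pi$. In particular, $\Sigma_\nu$ is positive definite.*

PROOF. A change of variables gives $g_d(p,v)=c(v)\operatorname{vol}_{d-1}(W\cap H(p,v))$, where $c(v_1),\dots,c(v_d)>0$ for $\Theta_B$-almost every tuple.

Let $\mathcal M=\{d\}$ and suppose that $\partial_pg_d=0$ almost everywhere. By openness, there is a tuple as in (H) for $j=2$ such that the section volumes orthogonal to $v_1$ are constant, and so are those orthogonal to $v_2$. The equality case of the Brunn–Minkowski inequality gives $W=K+[0,y]$, with $K$ in a hyperplane orthogonal to $v_1$. Since $W$ also has a facet with normal $v_2$, we must have $y\perp v_2$. Then $W_v$ is an axis-parallel rectangle, contrary to (H).

For the other choice of $\mathcal M$, note that for $j\le m<d$,
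$$f_{m+1,j}(x_1,\dots,x_j)\le C\operatorname{diam}\Big(W\cap\bigcap_{a\le j}H(x_a)\Big)f_{m,j}(x_1,\dots,x_j).\tag{3.4}$$
Under (S), it follows that $g_{m+1}/g_m\to0$ as $H(p,v_1)$ approaches a supporting position. Also $g_1=1$, and all $g_m$ are positive before this position is reached. A nontrivial combination of $g_2,\dots,g_d$ therefore tends to zero without vanishing identically. Hence $\mu$ is admissible.

Suppose that (3.3) fails. Then there are $\psi_n\to0$ and $\alpha^n\ne0$ for which the integral is $o(\min(1,|\alpha^n|^2))$. Write $g^n$ and $g^0$ for the kernels belonging to $e^{\psi_n}\nu_0$ and $\nu_0$. After passing to a subsequence, $\alpha^n/|\alpha^n|\to b$ and one of three cases occurs.

If $\alpha^n\to0$, then $\langle b,g^0\rangle=0$ almost everywhere. If $\alpha^n\to\alpha\ne0$, then $\langle\alpha,g^0\rangle\in2\pi\mathbb Z$ almost everywhere. In both cases the derivative in $p$ vanishes, so admissibility excludes nonzero coordinates with index at least $2$. A nonzero coordinate with index $1$ is then excluded by $g_1^0=1$ and $|\alpha_1|\le\pi$.

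If $|\alpha^n|\to\infty$, then $b_1=0$. By (3.2), the local Lipschitz constant of $g^n-g^0$ is $O(\|\psi_n\|_\infty)$. Thus, for fixed $s$ and almost every $(p,v)$,
$$\langle\alpha^n,g^n(p+s/|\alpha^n|,v)-g^n(p,v)\rangle\longrightarrow s\,\partial_p\langle b,g^0(p,v)\rangle.$$
Since $e^{\mathrm i\langle\alpha^n,g^n\rangle}\to1$ in measure, the limit belongs to $2\pi\mathbb Z$. Taking $s=1$ and $s=\sqrt2$ contradicts admissibility. □

We next define the quantities in the large deviation formula. By the analytic implicit function theorem in the space of bounded measurable functions, the equation
$$\psi=\langle\beta,g^\nu\rangle,\qquad\nu=e^\psi\mu,\tag{3.5}$$
has a unique small solution for small $\beta\in\mathbb R^{\mathcal M}$. The derivative of $\beta\mapsto\bar u(\nu)$ at zero is $\Sigma$. Hence each $u$ near $u_0$ determines analytically a solution $\beta,\psi,\nu_u$ with $\bar u(\nu_u)=u$. Put
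$$\mathcal E(\rho\mu)=\int(\rho\log\rho-\rho+1)\,d\mu,\qquad\mathcal I(u)=\mathcal E(\nu_u).$$

On $L^2(\nu_u)$, let $T$ be the integral operator with kernel $\sum_m\beta_mf_{m,2}$, and let $\Pi$ be the projection onto the orthogonal complement of the components of $g^{\nu_u}$. If $\chi_i$ are the eigenvalues of the Hilbert–Schmidt operator $\Pi T\Pi$, put
$$a(u)=\det(2\pi\Sigma_{\nu_u})^{-1/2}\,e^{-\operatorname{tr}((1-\Pi)T)/2}\prod_i\big((1-\chi_i)e^{\chi_i}\big)^{-1/2}.$$
This function is positive and continuous near $u_0$.

3.2. *Local limit theorem for the number of intersection points.* Let
$$\sigma^2=\int g_d^2\,d\mu,\qquad\kappa=\int g_d^3\,d\mu+3\iint f_{d,2}(x,y)g_d(x)g_d(y)\,\mu(dx)\mu(dy).$$
Both constants are positive.

THEOREM 3.1. *Assume* (H), *which is automatic if $W$ is a ball, and let $\mathcal M=\{d\}$.*

(a) *There are polynomials $q_1,q_2,\dots$ such that, for all integers $s\ge0$ and $A\ge1$,*
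$$t^{\Delta}\,\mathbb P(U_d=n)=\varphi_\Sigma(z)\Big(1+\sum_{l=1}^s\frac{q_l(z)}{t^{l/2}}\Big)+O\Big(\frac{t^{-(s+1)/2}}{(1+|z|)^A}\Big)\tag{3.6}$$
*uniformly in $n\in\mathbb Z$. Here $\Delta=d-\frac12$, $\Sigma=\sigma^2$, $z=(n-\mathbb EU_d)/t^{\Delta}$ and $q_1(z)=\kappa(z^3-3\sigma^2z)/(6\sigma^6)$.*

(b) *There is $c>0$ such that, as $t\to\infty$,*
$$\mathbb P(U_d=n)=(1+o(1))\,a(u)\,t^{-\Delta}e^{-t\mathcal I(u)}\tag{3.7}$$
*uniformly over the integers $n$ for which $u=n/t^d$ satisfies $|u-u_0|\le c$.*

The proof rests on the following estimate, which is established in Section 3.3. Put $q=2^{d+1}$ and $\mathcal D_t=\{\tau:|\tau_m|\le\pi t^{m-1/2}\text{ for all }m\in\mathcal M\}$.

LEMMA 3.2. *Let $\nu_0$ be admissible and $A>0$. There is a constant $C_A$ such that*
$$|\mathbb E_\nu[Qe^{\mathrm i\langle\tau,Z\rangle}]|\le C_A2^{n/2}\|Q\|_q(1+|\tau|)^{-A}$$
*for all $t\ge1$, $\tau\in\mathcal D_t$, $n\ge0$, $Q\in\mathcal P_n$ and all $\nu$ as in Lemma 3.1.*

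PROOF OF THEOREM 3.1. We use vector notation, with $U=(U_m)_{m\in\mathcal M}$. Here and in Section 3.3, $\varepsilon=1/(10(d+1)^2)$.

(a) Put $\ell=\langle\tau,g\rangle$ and $R=\langle\tau,Z\rangle-J_1(\ell)$. By (3.1) and Lemma 2.1, every fixed $L^p$-norm of $R$ is $O(\delta|\tau|)$. Hence
$$\mathbb Ee^{\mathrm i\langle\tau,Z\rangle}=\sum_{l<K}\frac{\mathrm i^l}{l!}\mathbb E[e^{\mathrm iJ_1(\ell)}R^l]+O((\delta|\tau|)^K).$$
By the product formula and (2.2), the sum equals $e^{-\tau^\top\Sigma\tau/2}\Gamma(\delta,\tau)$. The function $\Gamma$ is the product of
$$\exp\Big(\delta^{-2}\int(e^{\mathrm i\delta\ell}-1-\mathrm i\delta\ell+\tfrac12\delta^2\ell^2)\,d\mu\Big)$$
and a finite linear combination of terms
$$\delta^{l'}M_l(\tau)\int h\,\Big(\frac{e^{\mathrm i\delta\ell}-1}{\delta}\Big)^{\otimes k}d\mu^k.$$
Here $M_l$ is a monomial of degree $l$, $l'\ge l$, $k\le dl$, and $h$ is bounded and independent of $t$ and $\tau$.

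Thus $\Gamma$ is entire in $\delta$ and uniformly bounded for complex $|\delta|\le(1+|\tau|)^{-d-1}$. Its Taylor coefficients $P_l(\tau)$ are polynomials, independent of $K$ for $l<K$, and $P_0=1$. For $|\tau|\le t^\varepsilon$, Cauchy's estimate gives
$$\Gamma(\delta,\tau)=\sum_{l\le s}\delta^lP_l(\tau)+O\big((\delta(1+|\tau|)^{d+1})^{s+1}\big).$$
Insert this, with $K$ large, into
$$t^\Delta\mathbb P(U=n)=(2\pi)^{-|\mathcal M|}\int_{\mathcal D_t}e^{-\mathrm i\langle\tau,z\rangle}\,\mathbb Ee^{\mathrm i\langle\tau,Z\rangle}\,d\tau.$$
By Lemma 3.2, the contribution of $|\tau|>t^\varepsilon$ decays faster than any power of $t$. We obtain (3.6) without the factor $(1+|z|)^{-A}$.

For $|z|\le t^{1/(2A)}$, this factor is gained by expanding one order further. For larger $|z|$, it follows from Markov's inequality, since all moments of $Z$ are bounded. In the scalar case $P_1(\tau)=\kappa(\mathrm i\tau)^3/6$, which gives $q_1$.

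(b) Let $\nu=\nu_u$, so that $\mathbb E_\nu U=n$, and take all integrals and kernels with respect to $\nu$. The Poisson likelihood ratio is $d\mathbb P/d\mathbb P_\nu=\exp(-t\mathcal I(u)-I_1(\psi))$. By (3.1) and (3.5),
$$\sqrt t\,\langle\beta,Z\rangle=I_1(\psi)+Y,\qquad Y=\sum_{k=2}^d\frac{\delta^{k-2}}{k!}J_k\Big(\sum_m\beta_mf_{m,k}\Big).$$
Hence $Y=-I_1(\psi)$ on $\{Z=0\}$. Since $\mathbb E_\nu e^{|I_1(\psi)|}<\infty$, we obtain
$$t^\Delta e^{t\mathcal I(u)}\mathbb P(U=n)=\sum_{l\ge0}\frac{t^\Delta}{l!}\mathbb E_\nu[Y^l\mathbf 1\{Z=0\}].\tag{3.8}$$
Fourier inversion and Lemma 3.2 give
$$t^\Delta|\mathbb E_\nu[Q\mathbf 1\{Z=0\}]|\le C2^{k/2}\|Q\|_q\qquad\text{for }Q\in\mathcal P_k.$$
For $1\le l\le t$ take $Q=Y^l$. Lemma 2.1 yields $\|Y\|_{ql}\le C|\beta|\sum_{k=2}^d\delta^{k-2}l^{k/2}\le C|\beta|l$. For $l>t$ take instead $Q=(-I_1(\psi))^l$, and use $\|I_1(\psi)\|_{ql}\le C|\beta|l$. In both cases the $l$th term of (3.8) is bounded by $C(C|\beta|l)^l/l!$. This is at most $C2^{-l}$ if $\beta$ is small.

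It remains to pass to the limit termwise along an arbitrary sequence with $t\to\infty$ and $u$ convergent. As in [5], $(Z,Y)$ converges in distribution to
$$(Z_\infty,Y_\infty)=\Big(\mathsf W_1(g^\nu),\ \tfrac12\mathsf W_2\Big(\sum_m\beta_mf_{m,2}\Big)\Big),$$
where $\mathsf W_k$ are Gaussian multiple integrals for the limiting measure $\nu$. Indeed, it suffices to approximate the second kernel in $L^2$ by linear combinations of bounded kernels $h\otimes h$, to use $J_2(h\otimes h)=J_1(h)^2-t^{-1}\int h^2d\eta$, and to apply the CLT for linear statistics.

All moments are bounded. Thus Lemma 3.2 and dominated convergence in the Fourier integral give
$$t^\Delta\mathbb E_\nu[Y^l\mathbf 1\{Z=0\}]\longrightarrow\varphi_{\Sigma_\nu}(0)\,\mathbb E[Y_\infty^l\mid Z_\infty=0].\tag{3.9}$$
Given $Z_\infty=0$, the variable $Y_\infty$ is distributed as $-\frac12\operatorname{tr}((1-\Pi)T)+\frac12\sum_i\chi_i(\xi_i^2-1)$, with independent standard normal $\xi_i$. Therefore (3.8) converges to the value of $a$ at the limit point. Compactness and continuity of $a$ give uniformity. □

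3.3. *Estimates for the characteristic function.* Put $\theta_m=\tau_mt^{1/2-m}\in[-\pi,\pi]$ and
$$F=\langle\tau,Z\rangle=\sum_{n=1}^d\frac{I_n(h_n)}{n!},\qquad h_n=\sum_m\theta_mt^{m-n}f_{m,n},\qquad\Lambda_j=\max_{m\in\mathcal M,\,m\ge j}|\theta_m|t^m,$$
with $\Lambda_{d+1}=0$. Then $\|h_n\|_\infty\le C\Lambda_nt^{-n}$. All constants below are uniform in $\nu$, and we drop this subscript.

LEMMA 3.3. *Let $1\le j\le d$, and let $\mu_1,\dots,\mu_j$ be measures with total masses $s_a\ge1$ and $\sum_a\mu_a\le t\nu$. For $2\le a\le j$, let $\eta_a,\eta_a'$ be Poisson processes with intensity measure $\mu_a$ which are conditionally i.i.d. given a $\sigma$-algebra $\mathcal G_a$. Assume that these triples are independent. Let $k:X^j\to\mathbb R$ satisfy*
$$\big(\|h_j-k\|_\infty+\Lambda_{j+1}t^{-j-1/2}\big)(s_1\cdots s_j)^{1/2}\le Ct^{-1/4},\tag{3.10}$$
*and put*
$$L(x)=\int k(x,x_2,\dots,x_j)\prod_{a=2}^j(\eta_a-\eta_a')(dx_a),\qquad w=\int|e^{\mathrm iL}-1|^2d\mu_1.$$
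*Then, for $Q\in\mathcal P_n$ and $A>0$,*
$$|\mathbb E[Qe^{\mathrm iF}]|\le C_A2^{n/2}\|Q\|_q\big(\mathbb Ee^{-w/2}+t^{-A}\big)^{2^{-j}}.$$

PROOF. Add independent Poisson processes $\eta_1$ and $\eta_0$ with intensity measures $\mu_1$ and $t\nu-\sum_a\mu_a$. For $S\subset\{2,\dots,j\}$, let $\eta^S$ be the sum $\eta_0+\dots+\eta_j$ with $\eta_a$ replaced by $\eta_a'$ for $a\in S$. Each $\eta^S$ is distributed as $\eta$. Applying the Cauchy–Schwarz inequality once for each $a\ge2$ gives, with $J=2^{j-1}$,
$$|\mathbb E[Qe^{\mathrm iF}]|^J\le|\mathbb E[\widetilde Qe^{\mathrm i\widetilde F}]|,\qquad\widetilde Q=\prod_SQ(\eta^S),\quad\widetilde F=\sum_S(-1)^{|S|}F(\eta^S).$$

Expand $\widetilde F$ by (2.3). Terms with $n_a=0$ for some $a\ge2$ cancel, and terms with $n_1=0$ do not involve $\eta_1$. The remaining terms have order $j'\ge j$. By Lemma 2.1, those with $j'>j$ have every fixed $L^p$-norm bounded by
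$$C\Lambda_{j+1}t^{-j'}(s_1\cdots s_j)^{1/2}t^{(j'-j)/2}=O(t^{-1/4}).$$
Replacing $h_j$ by $k$ in the terms of order $j$ causes an error of the same size. Thus
$$\widetilde F=F_0+\int L\,d(\eta_1-\mu_1)+R,$$
where $F_0$ does not involve $\eta_1$ and $\|R\|_p\le C_pt^{-1/4}$ for all $p$.

Replace $e^{\mathrm iR}$ by its Taylor polynomial of degree $K-1$. The error is $O(\|\widetilde Q\|_4t^{-K/4})$. As a function of $\eta_1$, each $\widetilde QR^l$ with $l<K$ belongs to $\mathcal P_{Jn+dK}$. Applying Lemma 2.2 conditionally, and then Hölder's inequality, bounds its contribution by $C_K2^{Jn/2}(\mathbb Ee^{-w/2})^{1/2}\|\widetilde Q\|_4$. Finally, $\|\widetilde Q\|_4\le\|Q\|_q^J$. □

The next lemma collects the geometric information needed to choose the measures $\mu_a$.

LEMMA 3.4. *For each $j=2,\dots,d$ there are a linearly independent $v\in\operatorname{supp}\Theta_B$, a point $y^*\in\partial W_v$, an open box $O\ni y^*$, a convex function $G$ with $W_v=\{G\le1\}$, and constants $c_0,c_1,C_1>0$ with the following properties.*

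(i) *$c_1h\le G(y+he_a)-G(y)\le C_1h$ for $y\in O$, $h\ge0$ and $a\le j$.*

(ii) *Let $h>0$ be small, $p\in\mathbb R^j$, and $|x_a-(p_a,v_a)|\le c_0h$ for $a\le j$. Then $\bigcap_aH(x_a)$ meets $\operatorname{int}W$ if $G(p)\le1-h$, and misses $W$ if $G(p)\ge1+h$. Moreover, $X$ contains a neighborhood of each $(y_a^*,v_a)$.*

(iii) *If $D_a\subset\mathbb R^d$ is the dyadic cube of sufficiently small side $\omega$ containing $v_a$, then $\Theta(D_a)\ge\omega^{d+1}$ and $\Theta_B(\prod_{a\le d}D_a)\ge\frac12\prod_{a\le d}\Theta(D_a)$.*

(iv) *Under* (S), *the point $y^*$ has only one preimage in $W$.*

PROOF. After sign changes, (H) provides $p\notin W_v$ and $s_a>0$ with $p-s_ae_a\in\operatorname{int}W_v$. This persists on an open set of tuples $v$ of positive $\Theta_B$-measure. Property (iii) holds for $\Theta_B$-almost every $v$, by the Borel–Cantelli lemma and martingale convergence. We may therefore arrange (iii) and (iv).

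Let $G$ be the gauge function of $W_v$ with respect to an interior point. Since $G(p)>1>G(p-s_ae_a)$, convexity gives the lower bound in (i) near $p$. Homogeneity transfers it to a neighborhood of the radial projection $y^*$ of $p$ onto $\partial W_v$. The upper bound holds because $G$ is Lipschitz.

The first assertion of (ii) follows because the support function of $W_v$ is Lipschitz in $v$. Since $j\ge2$, (i) shows that $y^*_a$ is interior to the range of the $a$th coordinate on $W_v$. This gives the second assertion. □

PROOF OF LEMMA 3.2. We may assume that $t$ is large. Note that $|\tau|\le Ct^d$.

If $\Lambda_1<t^{1/2+\varepsilon}$, apply Lemma 3.3 with $j=1$, $\mu_1=t\nu$ and $k=h_1$. Condition (3.10) holds, and (3.3) gives $w\ge c|\tau|^2$. This proves the assertion in that range.

Otherwise, let $j$ be the largest index with $\Lambda_j\ge t^{j/2+\varepsilon}$. Then
$$\Lambda_{j+1}<t^{(j+1)/2+\varepsilon}.\tag{3.11}$$
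It suffices to construct, for every $A$, data as in Lemma 3.3 with $\mathbb Ee^{-w/2}=O(t^{-A})$.

*Case 1: $j=1$.* Put $b=\Lambda_1/t$ and $s=t^\varepsilon\max(1,b^{-2})\le t^{1-\varepsilon}$. Take $\mu_1=s\nu$ and $k=h_1$. Since $\Lambda_2\le t\min(b,t^\varepsilon)$, condition (3.10) holds. By (3.3), $w\ge ct^\varepsilon$.

*Case 2: $j\ge2$ and $\Lambda_j\le t^{j-\varepsilon}$.* Write $h_j=bk_\alpha$, where
$$b=\Lambda_jt^{-j},\qquad k_\alpha=\sum_{m\in\mathcal M,\,m\ge j}\alpha_mf_{m,j},\qquad\max_m|\alpha_m|=1.$$
Fix an integer $N$ and a small $h>0$, both independent of $t$. Put $p_{a,i}=y_a^*+ih$ for $2\le a\le j$ and $1\le i\le N$. For each $\mathbf i=(i_2,\dots,i_j)$, Lemma 3.4(i) provides $p_{1,\mathbf i}=y_1^*+O(Nh)$ with
$$G(p_{1,\mathbf i},p_{2,i_2},\dots,p_{j,i_j})=1-c_1h/2.$$
If one or more of the last $j-1$ coordinates are moved to higher grid points, then $G\ge1+c_1h/2$.

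Let $\nu_{1,\mathbf i}$ and $\nu_{a,i}$ be the normalized restrictions of $\nu$ to balls of radius $ch$ around $(p_{1,\mathbf i},v_1)$ and $(p_{a,i},v_a)$, with $c$ small enough for Lemma 3.4(ii). Define
$$M(\mathbf i,\mathbf i')=\int k_\alpha\,d(\nu_{1,\mathbf i}\otimes\nu_{2,i_2'}\otimes\dots\otimes\nu_{j,i_j'}).$$
Then $M(\mathbf i,\mathbf i')=0$ if $\mathbf i'\ge\mathbf i$ coordinatewise and $\mathbf i'\ne\mathbf i$, because the flats miss $W$. For $\mathbf i'=\mathbf i$ they meet $\operatorname{int}W$. Since $v\in\operatorname{supp}\Theta_B$, the corresponding integral of each $f_{m,j}$ is positive, uniformly in $\nu$. If $\mathcal M=\{d\}$, this gives $|M(\mathbf i,\mathbf i)|\ge c$.

The same bound can be arranged in the multivariate case. Fix $\alpha$. By Lemma 3.4(iv), the diameters in (3.4) tend to zero on our balls as $h\to0$. For small $h$, the first nonzero term of $k_\alpha$ therefore dominates the others. With this $h$ fixed, $|M(\mathbf i,\mathbf i)|\ge c$ holds in a neighborhood of $\alpha$. By compactness, finitely many choices of $h$ cover all $\alpha$.

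For $y_2,\dots,y_j\in\mathbb R^N$, put $M_{\mathbf i}(y)=\sum_{\mathbf i'}M(\mathbf i,\mathbf i')\prod_ay_{a,i_a'}$. If $i_a$ is the first index with $y_{a,i_a}\ne0$, then $M_{\mathbf i}(y)=M(\mathbf i,\mathbf i)\prod_ay_{a,i_a}\neq0$. The matrices with the stated zeros and bounds form a compact set. By homogeneity,
$$\max_{\mathbf i}|M_{\mathbf i}(y)|\ge c\prod_{a=2}^j|y_a|_1,\tag{3.12}$$
where $|\cdot|_1$ is the $\ell^1$-norm.

Put $\gamma=\varepsilon/(2d)$ and define $s$ by $bs^{j/2}=t^\gamma$. Since $t^{-j/2+\varepsilon}\le b\le t^{-\varepsilon}$, we have $t^{4\gamma}\le s\le t^{1-2\gamma}$. Take
$$k=h_j,\qquad\mu_1=s\sum_{\mathbf i}\nu_{1,\mathbf i},\qquad\mu_a=s\sum_i\nu_{a,i}\quad(a\ge2).$$
Then $\sum_a\mu_a\le t\nu$, and the left side of (3.10) is $O(t^{\gamma-1/2})$.

For each $a\ge2$ and each $i$, sample an infinite i.i.d. sequence with law $\nu_{a,i}$. Let $\mathcal G_a$ be generated by the sequences with first index $a$. Form $\eta_a$ and $\eta_a'$ from initial segments of these same sequences, with independent Poisson lengths of mean $s$. Let $y_{a,i}$ be the difference of the two lengths.

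The largest atom of a Poisson variable with mean $s$ is $O(s^{-1/2})$. Together with the moment bounds, this shows that outside an event of probability $O(t^{-\gamma N/(2d)})$,
$$s^{1/2}t^{-\gamma/(2d)}\le|y_a|_1\le s^{1/2}t^{\gamma/(2d)}\qquad(2\le a\le j).$$
Condition on such lengths and put $V=b\prod_a|y_a|_1$. Then
$$t^{\gamma/2}s^{-1/2}\le V\le t^{-\gamma/2},\qquad\|L\|_\infty\le CV.$$

The variable $\int L\,d\nu_{1,\mathbf i}$ has conditional mean $bM_{\mathbf i}(y)$. It depends on $|y_a|_1$ independent points from group $a$, and changing one of these changes it by at most $CV/|y_a|_1$. Since $|y_a|_1\ge t^\gamma$, the bounded differences inequality and (3.12) show that $\max_{\mathbf i}|\int L\,d\nu_{1,\mathbf i}|\ge cV$, except with probability $O(e^{-ct^\gamma})$. As $L$ is uniformly small, we then have
$$w\ge c\int L^2d\mu_1\ge csV^2\ge ct^\gamma.$$
Choosing $N$ large completes this case.

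*Case 3: $j\ge2$ and $\Lambda_j>t^{j-\varepsilon}$.* By (3.11), we have $j\in\mathcal M$ and $t^{-\varepsilon}<|\theta_j|\le\pi$. The kernel $k=\theta_jf_j$ satisfies $\|h_j-k\|_\infty\le Ct^{\varepsilon-1/2}$.

Let $N=\lceil t^{3\varepsilon}\rceil$, and fix a box around $y^*$ whose closure lies in $O$. We claim that it contains points $y^1,\dots,y^N\in\partial W_v$ with
$$|G(y_1^{i_1},\dots,y_j^{i_j})-1|\ge cN^{-j}\qquad\text{unless }i_1=\dots=i_j.\tag{3.13}$$
Choose the points independently according to normalized surface measure. By Lemma 3.4(i), the surface is a Lipschitz graph over each coordinate hyperplane. Hence every proper subset of the coordinates of a random point has a bounded density. For a nonconstant index tuple, apply this to the coordinates taken from $y^{i_1}$, conditionally on the other points. By (i) again, the probability that $|G-1|<x$ is at most $Cx$. A union bound proves the claim.

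Put $K=2C_1/c_1$, and let $h$ be a sufficiently small constant multiple of $N^{-j}$. Define $p_{1,i}=y_1^i-h$ and $p_{a,i}=y_a^i$ for $a\ge2$. To *shift* one of the coordinates $2,\dots,j$ will mean to add $Kh$ to it.

For a nonconstant index tuple, $G(p_{1,i_1},\dots,p_{j,i_j})-1$ keeps its sign under all shifts and has modulus at least $h$. For a constant tuple, $G\le1-c_1h$ if no coordinate is shifted, and $G\ge1+C_1h$ otherwise.

Let $\nu_{a,i}$ now be the normalized restriction of $\mu$ to $[p_{a,i}-\omega,p_{a,i}+\omega]\times D_a$. Here the dyadic side $\omega$ has order $h$ and is small enough for Lemma 3.4(ii) to apply with these margins. Put $\mu_1=\sum_i\nu_{1,i}$.

For $a\ge2$, sample independent Poisson processes of *base points* with intensity measures $\nu_{a,i}$, and let them generate $\mathcal G_a$. Obtain $\eta_a$ by shifting each base point independently with probability $1/2$. Obtain $\eta_a'$ from the same base points with new coins. The resulting intensity measures have total masses $N$. By Lemma 3.4(iii),
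$$\sum_a\mu_a\le CN\omega^{-d-2}\mu\le CN^{(d+1)^2}\mu\le t\nu.$$
The left side of (3.10) is $O(t^{\varepsilon-1/2}N^{d/2})=O(t^{-1/4})$.

Shifts do not alter orientations, and for nonconstant index tuples they do not alter whether the flat meets $W$. Such tuples therefore cancel in $L$. Consequently,
$$w=\sum_iw_i,\qquad w_i=\int|e^{\mathrm iL}-1|^2d\nu_{1,i}\in[0,4],$$
where $w_i$ depends only on the base points and coins with index $i$. In particular, the $w_i$ are independent.

With probability $(4e)^{1-j}$, each group $a\ge2$ has exactly one base point $x_a$ with index $i$, unshifted in $\eta_a$ and shifted in $\eta_a'$. On this event, $L(x)=\theta_jf_j(x,x_2,\dots,x_j)$ for $\nu_{1,i}$-almost every $x$. The indicator equals one with probability at least $1/2$, by Lemma 3.4(ii) and (iii). Hence $\mathbb Ew_i\ge c\theta_j^2$, and
$$\mathbb Ee^{-w/2}\le e^{-cN\theta_j^2}\le e^{-ct^\varepsilon}.$$
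This completes the proof of Lemma 3.2. □

**4. Consequences and extensions of Theorem 3.1.** In Sections 4.1 and 4.2 we assume (H) and take $\mathcal M=\{d\}$.

4.1. *Accuracy of the normal approximation.* Let $N_t$ be obtained by rounding a normal variable with mean $\mathbb EU_d$ and variance $\sigma^2t^{2d-1}$ to the nearest integer.

COROLLARY 4.1. *The total variation distance satisfies*
$$\sup_{S\subset\mathbb Z}|\mathbb P(U_d\in S)-\mathbb P(N_t\in S)|=\frac{(1+4e^{-3/2})\,\kappa}{6\sigma^3\sqrt{2\pi t}}+O(t^{-1}).$$
*The Kolmogorov distance is given by the same formula without the factor $1+4e^{-3/2}$. Moreover, for $z=o(\sqrt t)$,*
$$t^\Delta\mathbb P(U_d=n)=(1+o(1))\,\varphi_{\sigma^2}(z)\exp\Big(\frac{\kappa z^3}{6\sigma^6\sqrt t}+O\Big(\frac{z^4}t\Big)\Big).$$

PROOF. Sum (3.6) with $s=1$, noting that the mesh $t^{-\Delta}$ is $O(t^{-3/2})$. The first two assertions follow from
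$$\int|x^3-3x|\varphi_1(x)\,dx=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}},\qquad\max_x|x^2-1|\varphi_1(x)=\frac1{\sqrt{2\pi}}.$$
From (3.5) we get $\mathcal I'(u)=\beta$ and $u-u_0=\sigma^2\beta+\kappa\beta^2/2+O(\beta^3)$. Inserting the resulting Taylor expansion of $\mathcal I$ into (3.7) gives the last assertion. □

Since $\kappa>0$, the rate $r^{-1/2}$ cannot be improved. The normal density has vanishing relative error for $z=o(r^{1/6})$, but not for $z$ of order $r^{1/6}$.

4.2. *Logarithmic asymptotics in the whole range.* Put $\mathcal I_*(u)=\inf\{\mathcal E(\nu):\nu\ll\mu,\ \bar u(\nu)=u\}$. The upper bound in the next theorem is of the standard type for $U$-statistics; compare [6]. The new point is that every single integer attains this rate.

THEOREM 4.2. *If $n_t\in\mathbb Z$ and $n_t/t^d\to u\in(0,\infty)$, then $t^{-1}\log\mathbb P(U_d=n_t)\to-\mathcal I_*(u)$. In particular, $\mathcal I_*=\mathcal I$ near $u_0$.*

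PROOF. For $s>0$,
$$\bar u(s\nu)=s^d\bar u(\nu),\qquad\mathcal E(s\nu)=s\mathcal E(\nu)+\nu(X)s\log s+(1-s)\mu(X).$$
Bounded entropy implies bounded mass, so $\mathcal I_*$ is continuous on $(0,\infty)$.

Take an almost minimizing measure and truncate its density from above and below, obtaining $\nu'$. For the mixture $(1-s)\nu'+s\mu$, the function $\partial_pg$ is a polynomial in $s$ which is nonzero at $s=1$. The mixture is therefore admissible for all but finitely many $s\in[0,1]$. After rescaling, we obtain an admissible $\nu_0$ with $\bar u(\nu_0)=u$ and entropy arbitrarily close to $\mathcal I_*(u)$.

Choose $s_t\to1$ such that $\nu=s_t\nu_0=e^\psi\mu$ satisfies $\mathbb E_\nu U_d=n_t$. The argument for (3.9) with $l=0$ gives $\mathbb P_\nu(U_d=n_t)\ge ct^{-\Delta}$. By Lemma 2.1, $\mathbb P_\nu(|I_1(\psi)|>t^{2/3})$ decays faster than any power of $t$. Hence
$$\mathbb P(U_d=n_t)\ge ct^{-\Delta}\exp(-t\mathcal E(\nu)-t^{2/3}),$$
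which proves the lower bound.

For the upper bound fix $A,x>0$, and choose $K$ with $\mathbb P(\eta(X)>Kt)\le e^{-At}$. Let $f'$ be the average of $f_d$ over products of cells of a finite partition of $X$. We can make $\int|f_d-f'|\,d\mu^d$ arbitrarily small.

By [12, Section 5], a normalized $U$-statistic of $N$ i.i.d. points, with a $[0,1]$-valued kernel of order $d$ and mean $p$, exceeds $y>p$ with probability at most $(ep/y)^{y\lfloor N/d\rfloor}$. Apply this to $|f_d-f'|$ with $N=\lceil Kt\rceil$. For a fine enough partition, outside an event of probability $2e^{-At}$,
$$\eta(X)\le Kt\qquad\text{and}\qquad|U_d/t^d-\bar u(\widehat\nu)|\le x+O(t^{-1}).$$
Here $\widehat\nu$ has the cell masses of $\eta/t$ and a constant $\mu$-density on each cell. There are polynomially many such histograms, and each has probability at most $e^{-t\mathcal E(\widehat\nu)}$. Letting $t\to\infty$, and then $x\to0$ and $A\to\infty$, completes the proof. □

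4.3. *Multivariate local limit theorems.* The proof of Theorem 3.1 was written for both choices of $\mathcal M$. It therefore also establishes the following refinement of the joint CLT for flat counts in [11, Theorem 4.3].

THEOREM 4.3. *Assume* (S), *for example that $W$ is strictly convex or that $\Theta$ is absolutely continuous. Let $\mathcal M=\{1,\dots,d\}$. Then $\Sigma$ is positive definite, and* (3.6) *and* (3.7) *hold for $\mathbb P(U_1=n_1,\dots,U_d=n_d)$, with polynomials $q_l$ in $d$ variables and*
$$\Delta=d^2/2,\qquad z_m=(n_m-\mathbb EU_m)/t^{m-1/2},\qquad u_m=n_m/t^m.$$

COROLLARY 4.4. *Assume* (S) *in the unmarked case. Let $F_k$, $0\le k\le d$, be the number of $k$-faces of the tessellation meeting $\operatorname{int}(rW)$, and put $b=\binom dk$. Then, uniformly in $n\in\mathbb Z$,*
$$t^{d-1/2}\,\mathbb P(F_k=n)=\varphi_{b^2\sigma^2}\Big(\frac{n-\mathbb EF_k}{t^{d-1/2}}\Big)+O(t^{-1/2}).$$

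PROOF. Almost surely, every nonempty intersection of $m$ hyperplanes has dimension $d-m$. Inserting the hyperplanes one at a time shows that the number of cells in an open convex set equals the number of intersection flats meeting it, including the whole space. Applying this in every $k$-flat gives
$$F_k=\sum_{m=d-k}^d\binom m{d-k}U_m,\qquad U_0=1.$$
The coefficient of $U_d$ is $b$ and that of $U_{d-k}$ is $1$. Thus $F_k=n$ restricts $(U_1,\dots,U_{d-1})$ to a coset of a fixed lattice of index $b$, and then determines
$$Z_d=\frac{n-\mathbb EF_k}{b\,t^{d-1/2}}+O\Big(t^{-1}\sum_{m<d}|Z_m|\Big).$$
Sum the multivariate form of (3.6), with $s=0$, over this coset. The result is a Riemann sum of mesh $O(t^{-1/2})$ for the asserted density. □

**5. The planar case.** In this section there are no marks. We show that the restrictions on the window and on the range of $u$ in Theorem 3.1 cannot be dropped.

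5.1. *Exceptional windows.* In the plane, condition (H) is necessary.

THEOREM 5.1. *Let $d=2$. The conclusions of Theorem 3.1 hold unless the lines have only two directions and $W$ is a parallelogram with sides in these directions. In that case, $\sup_n|t^{3/2}\mathbb P(U_2=n)-\varphi_{\sigma^2}(z)|$ does not tend to zero.*

PROOF. If (H) fails, then $W_v$ is an axis-parallel rectangle for every independent pair $v_1,v_2\in\operatorname{supp}\Theta$. This forces the stated exception. There $U_2$ is the product of two independent Poisson variables, so $\mathbb E(-1)^{U_2}\to1/2$. A local limit theorem, together with tightness, would imply $\mathbb E(-1)^{U_2}\to0$. □

For $d\ge3$ one might expect Cartesian products to be the only exceptions. This is false. Let $d=3$, let $\Theta$ be carried by the coordinate directions, and take
$$W=\{y\in[0,1]^3:\ y_1+y_2\le\tfrac32,\ y_3-y_2\le\tfrac12\}.$$
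This window is not a product over any partition of the coordinates. The two parts removed from the cube are disjoint. Hence
$$U_3=N_1N_2N_3-N_3V-N_1V',$$
where $N_a$ counts the planes of direction $a$ and $V,V'$ are integers. Given the planes of directions $1$ and $3$, the variable $U_3$ is an integer-valued linear statistic of a Poisson process. The conditional expectation of $(-1)^{U_3}$ is therefore positive, and it equals one if $N_1$ and $N_3$ are even. Thus $\liminf\mathbb E(-1)^{U_3}\ge1/4$, and the local limit theorem fails. We do not have a complete list of exceptions for $d\ge3$.

5.2. *Isotropic lines in a disc.* Let $W$ be the unit disc and $\Theta$ uniform. Write $|p|=\cos s$ with $0\le s\le\pi/2$. The image of $\mu$ is $2\sin s\,ds$, of total mass $2$. Two chords with parameters $s,s'$ and uniform relative orientation cross with probability
$$K(s,s')=\frac2\pi\min(s,s').$$
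Elementary integration gives
$$g_2=\frac4\pi\sin s,\qquad u_0=1,\qquad\sigma^2=\frac{64}{3\pi^2},\qquad\kappa=4+\frac{54}{\pi^2}.$$

THEOREM 5.2. *In this model, $\mathcal I$ extends analytically to $(0,1]$, but $\mathcal I_*(u)<\mathcal I(u)$ for all small $u>0$. Hence $\mathcal I_*$ is not analytic on $(0,1)$, and no formula of the form* (3.7) *with an analytic exponent holds for all $u>0$.*

PROOF. For rotation-invariant $\nu=e^\psi\mu$, equation (3.5) reads
$$\psi(s)=\beta\int K(s,s')\,\nu(ds').$$
Consider it in $C[0,\pi/2]$ for $\beta\le0$. The operator $K_\nu$ with kernel $K$ is compact, and it is positive semidefinite on $L^2(\nu)$. The linearization $1-\beta K_\nu$ is therefore invertible. Solutions satisfy $2\beta\le\psi\le0$ and are uniformly Lipschitz for bounded $\beta$. By the Arzelà–Ascoli theorem and the implicit function theorem, the branch starting at zero continues analytically to all $\beta\le0$.

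Along this branch,
$$\frac{du}{d\beta}=\langle g^\nu,(1-\beta K_\nu)^{-1}g^\nu\rangle_{L^2(\nu)}>0,\qquad2|\beta|u=\int|\psi|e^\psi\,d\mu\le\frac2e.$$
Thus $u$ runs through $(0,1]$, and $\mathcal E(\nu)$ is the analytic continuation of $\mathcal I$.

Let $M=\nu(X)$. Since $\nu\le\mu$ and $\mu\{s\le x\}\le x^2$, at least half of the mass of $\nu$ lies in $\{s\ge\sqrt{M/2}\}$. Hence $u\ge cM^{5/2}$. Jensen's inequality yields
$$2-\mathcal I(u)\le M\big(1+\log(2/M)\big)=O\big(u^{2/5}\log(1/u)\big).$$

On the other hand, restrict $\mu$ to the lines within angle $x$ of a fixed direction. This measure has entropy $2-4x/\pi$. Its value $u$ of $\bar u$ is continuous in $x$ and satisfies $0<u\le Cx^3$. Therefore $2-\mathcal I_*(u)\ge cu^{1/3}$ for small $u$, which proves the strict inequality. Since $\mathcal I_*=\mathcal I$ near $1$ by Theorem 4.2, the function $\mathcal I_*$ cannot be analytic on $(0,1)$. □

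Thus, when very few crossings are required, making the lines nearly parallel is cheaper than the rotation-invariant thinning behind (3.7). We have not located the transition or determined the prefactor beyond it.
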